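\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\gr{\operatorname{gr}}
\def\ad{\operatorname{ad}}
\def\pr{\operatorname{pr}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\C{\mathbb C}
\def\O{\mathcal O}
\def\J{\mathcal J}
\def\A{\mathcal A}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\p{\mathfrak p}
\def\n{\mathfrak n}
\def\s{\mathfrak s}
\def\kk{\mathfrak k}
\def\rr{\mathfrak r}
\def\m{\mathfrak m}
\def\U{\mathfrak U}
\def\ev{{\bar 0}}
\def\od{{\bar 1}}
\newcommand{\la}[1]{\mathfrak{#1}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\subs}[1]{\medskip\noindent{\it #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

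\begin{document}

\begin{center}
\large{\bf ON SPLIT COMPACT HOMOGENEOUS SUPERMANIFOLDS OF QUASI-REDUCTIVE LIE SUPERGROUPS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textsc{Abstract.} By a theorem of Vishnyakova \cite{V1}, a complex homogeneous supermanifold is split exactly when some Lie supergroup with $[\g_\od,\g_\od]=0$ acts transitively on it. This leaves open whether a given coset supermanifold $(G/H,\O_{G/H})$ is split. We answer this question whenever the Lie group $G$ is connected and reductive and $H$ is parabolic in $G$, with no restriction on the odd parts of the two supergroups. Such a supermanifold is split if and only if its third infinitesimal neighbourhood is split, and we give the complete list of the pairs of Lie superalgebras for which this happens. In particular, the splitting problem is solved for the flag supermanifolds of all classical Lie supergroups, including the exceptional ones.

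We also show that the compactness of $G/H$ is essential. Without it, the first obstruction to splitting can have arbitrarily high order.

\sect{1. Preliminaries}

All supermanifolds are complex-analytic, and the notation follows \cite{V1}. Let $(G,\O_G)$ be a Lie supergroup, $(H,\O_H)$ a closed Lie subsupergroup, and $\g\supset\h$ their Lie superalgebras. The coset supermanifold is $(M,\O_M)$, where $M=G/H$, and $o=eH$. We put
$$
V=\g_\od,\qquad W=\h_\od,\qquad \p=\h_\ev .
$$
The ideal of $\O_M$ generated by the odd elements is $\J$, and $\mathcal T$ is the tangent sheaf. Elements of $\g$ are also regarded as vector fields on $(M,\O_M)$. Evaluation at $o$ maps vector fields to $\g/\h$ and commutes with $H$ and $\h$.

\begin{definition}
Let $k\ge2$. A supermanifold is {\it split modulo} $\J^k$ if the sheaves of superalgebras $\O_M/\J^k$ and $\bigoplus_{p<k}\J^p/\J^{p+1}$ are isomorphic. A {\it grading field modulo} $\J^k$ is an even section $E$ of $\mathcal T/\J^k\mathcal T$ that induces $0$ on $\O_M/\J$ and the identity on $\J/\J^2$. For $k$ larger than the odd dimension we omit ``modulo $\J^k$''.
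\end{definition}

The first assertion below is Koszul's observation \cite{Kos}. The second is the usual averaging argument, compare \cite{Rot}.

\begin{lemma}\label{av}
A supermanifold is split modulo $\J^k$ if and only if it has a grading field modulo $\J^k$. If a connected reductive group acts on it, this field can be chosen invariant.
\end{lemma}

\begin{proof}
The degree operator of a splitting is a grading field. Conversely, if $E$ is a grading field, then $E-p$ maps $\J^p$ into $\J^{p+1}$, and the eigensheaves of $E$ give a splitting. Grading fields form a closed affine subspace of a Fr\'echet space, so we may average over a maximal compact subgroup. The action is holomorphic, so the average is invariant under the whole group.
\end{proof}

When $G$ is connected reductive and $H$ is parabolic, we write $\kk=[\g_\ev,\g_\ev]=\bigoplus\kk_i$ with $\kk_i$ simple, and $\n=\bigoplus\n_i\subset\kk$ for the nilradical of $\p$. Then $M=\prod M_i$, where $M_i$ is a flag manifold of $\kk_i$. The centre of $\g_\ev$ lies in $\p$, and we choose the positive roots inside $\p$. For an $H$-module $F$, let $\mathcal E^F$ be the corresponding homogeneous bundle. Frobenius reciprocity gives $\Hom_H(R,F)=\Hom_G(R,H^0(M,\mathcal E^F))$ for a $G$-module $R$. We use the following known results.

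\begin{itemize}
\item[(F1)] (Onishchik, Demazure \cite{Dem}.) If $\kk_i\not\subset\p$, the Lie algebra of vector fields on $M_i$ is $\kk_i$, with three exceptions. It is $\la{sp}_{2n}\oplus\bigwedge^2_0\C^{2n}$ for $\mathbb{CP}^{2n-1}$ with $n\geq 2$. It is $\la{so}_{2k+1}\oplus\C^{2k+1}$ for the spinor variety, and $G_2\oplus\C^7$ for the five-dimensional quadric.
\item[(F2)] (Bott \cite{Bott}.) Every irreducible constituent of $H^1(M,\mathcal E^F)$ has lowest weight $s_\alpha\mu+\alpha$, where $\mu$ is a weight of $F$ and $\alpha$ is a simple root with $\langle\mu,\alpha^\vee\rangle\ge2$.
\item[(F3)] (Kac \cite{Kac}.) The classical simple Lie superalgebras are as follows. {\it Type I}: $\la{sl}(m|n)$ with $m\ne n$, $\la{psl}(n|n)$ with $n\geq 2$, $\la{osp}(2|2n)$, and $\la{spe}(n)$ with $n\ge3$. Here $V=V_+\oplus V_-$ with $V_\pm$ irreducible and $[V_\pm,V_\pm]=0$. {\it Type II}: $\la{osp}(m|2n)$ with $m\ne2$, $D(2,1;\alpha)$, $F(4)$, $G(3)$. Finally, $\la{psq}(n)$ with $n\ge3$. The odd outer derivations of each form a space of dimension at most $1$. The even derivations vanishing on the even part form a space of dimension at most $1$, except for $\la{psl}(2|2)$, where they form $\la{sl}_2$.
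\item[(F4)] (Kac \cite{Kac}, Cheng \cite{Cheng}.) A non-abelian minimal ideal of a finite-dimensional Lie superalgebra has the form $\s\otimes\bigwedge(r)$ with $\s$ simple. Its derivations are $\operatorname{Der}\s\otimes\bigwedge(r)+1\otimes\operatorname{Der}\bigwedge(r)$.
\item[(F5)] (Procesi \cite{Pro}.) Multilinear $\SL_n$-equivariant maps from matrices to matrices are spanned by products of the arguments multiplied by traces of such products.
\end{itemize}

The criterion in \cite[Theorem 2]{V1} refers to an unspecified transitive supergroup. Later, Vishnyakova \cite{V2} described the invariant split gradings of $\O_M$ induced from $\O_G$ and derived sufficient conditions for splitting. Other sufficient conditions are due to Masuoka and Takahashi \cite{MT} and to Masuoka \cite{Mas}. Our Proposition \ref{crit} is close to the main result of \cite{V2}, and we do not regard it as new. The new step is to solve the resulting equations. This is done for simple $\g$ in Section 3 and in general in Section 4, where the main result, Theorem \ref{main}, is stated.

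\sect{2. Invariant gradings}

\subs{2.1 Splitting maps.} In 2.1 and 2.2 the supergroups are arbitrary. The space $I=\U(\g)/\U(\g)\g_\ev$ is a finite-dimensional $(G,\O_G)$-module.

\begin{definition}
A {\it splitting map} for $(\g,\h)$ is an even homomorphism of $\h$-modules $\phi:I\to\g/\h$ with $\phi(1)=0$ and $\phi(x)=x+\h$ for $x\in V$.
\end{definition}

\begin{proposition}\label{crit}
The supermanifold $(M,\O_M)$ has a $G$-invariant grading field if and only if there is an $H$-equivariant splitting map.
\end{proposition}

\begin{proof}
The tangent bundle is the homogeneous bundle with fibre $\g/\h$. By Frobenius reciprocity, $G$-invariant even vector fields $E$ correspond bijectively to even $(H,\O_H)$-homomorphisms $\phi:I\to\g/\h$, through $\phi(u)=(\ad u\cdot E)(o)$.

By invariance, $E$ induces $0$ on $\O_M/\J$ if and only if $\phi(1)=0$. In that case $([x,E]f)(o)=(x(Ef))(o)$ for $x\in V$ and odd $f$. So $\phi(x)=x+\h$ for all $x\in V$ if and only if $E$ is the identity on the fibre of $\J/\J^2$ at $o$. By invariance it is then the identity everywhere.
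\end{proof}

For $V_-=0$ the next statement is the sufficient condition of \cite[Theorem 2]{V1}.

\begin{proposition}\label{suff}
Let $V=V_+\oplus V_-$, where $V_\pm$ are $G$-submodules with $[V_\pm,V_\pm]=0$. Let $W=W_+\oplus W_-$ with $W_\pm\subset V_\pm$. If
\begin{equation}\label{one}
[W_-,V_+]\subset\p,\qquad [[W_-,V_+],V_+]\subset W_+,
\end{equation}
then there is an $H$-equivariant splitting map, so $(M,\O_M)$ is split.
\end{proposition}

\begin{proof}
Let $d$ be the derivation of $\g$ equal to $0$ on $\g_\ev$ and to $\pm1$ on $V_\pm$. It preserves $\h$. The map $u\mapsto\ad u\cdot d$ gives a homomorphism
$$
\phi_0:I\to(\g+\C d)/(\h+\C d)=\g/\h
$$
with $\phi_0(1)=0$ and $\phi_0(x)=\mp x+\h$ on $V_\pm$. Let $\psi$ be the composition
$$
I\to\U(\g)/\U(\g)(\g_\ev+V_-)=\textstyle\bigwedge V_+\to V_+\to V_+/W_+\subset\g/\h .
$$
It is $H$-equivariant. By the first inclusion in (\ref{one}), $W$ annihilates $V_+/W_+\subset \g/\h$. On $\bigwedge V_+$, elements of $W_\pm$ change the degree by $\pm1$. Moreover, $\psi(w)=0$ for $w\in W_+$, and $\psi(wxx')=[[w,x],x']+W_+=0$ for $w\in W_-$ and $x,x'\in V_+$. Hence $\psi$ is an $\h$-homomorphism, and $\phi_0+2\psi$ is a splitting map.
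\end{proof}

Note that (\ref{one}) holds if $W_+=V_+$ or $W_-=0$. If $\dim V_+/W_+=1$, the second inclusion follows from the first, because $[[w,x],x']$ is skew in $x,x'\in V_+$.

\subs{2.2 Admissible pairs.}

\begin{definition}
The pair $(\g,\h)$ is {\it admissible} if there are $\p$-equivariant multilinear maps $\beta:V^2\to\g_\ev/\p$ and $\tau:V^3\to V/W$ such that, modulo $\h$,
\begin{gather}
\beta(y,z)=-\beta(z,y),\qquad \tau(x,y,z)=-\tau(x,z,y),\label{R1}\\
\tau(x,y,z)+\tau(y,x,z)=[[x,y],z],\label{R2}\\
\beta(w,y)=[w,y],\qquad\tau(w,y,z)=[w,\beta(y,z)]\label{R3}
\end{gather}
for all $x,y,z\in V$ and $w\in W$.
\end{definition}

\begin{proposition}\label{nec}
If $G$ is connected reductive and $(M,\O_M)$ is split modulo $\J^4$, then $(\g,\h)$ is admissible.
\end{proposition}

\begin{proof}
Let $E$ be an invariant grading field modulo $\J^4$. A bracket with $x\in V$ maps $\J^p\mathcal T$ into $\J^{p-1}\mathcal T$. Therefore
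$$
\beta(y,z)=[y,[z,E]](o),\qquad\tau(x,y,z)=[x,[y,[z,E]]](o)
$$
are well defined. As in Proposition \ref{crit}, we have $[x,E](o)=x+\h$. Relations (\ref{R1}) and (\ref{R2}) follow from the Jacobi identity and $[\g_\ev,E]=0$. Relations (\ref{R3}) hold because evaluation at $o$ commutes with $\h$.
\end{proof}

\subs{2.3 Three lemmas.} From here to the end of Section 4, $G$ is connected reductive and $H$ is parabolic. A {\it lift} of an $H$-map $R\to V/W$ is a $G$-map $R\to V$ inducing it. If $W$ contains no non-zero $G$-submodule, lifts are unique. In that case a lift of $\tau$ satisfies (\ref{R1}) and (\ref{R2}) in $V$.

\begin{lemma}\label{lift}
Every $H$-map from a $G$-module $R$ to $V/W$ is the sum of a map that has a lift and a map that factors through a $G$-map $R\to H^1(M,\mathcal E^W)$.
\end{lemma}

\begin{proof}
The sequence $V\to H^0(M,\mathcal E^{V/W})\to H^1(M,\mathcal E^W)\to0$ is exact. Apply complete reducibility and Frobenius reciprocity.
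\end{proof}

By (F2), $H^1(M,\mathcal E^W)=0$ if $V$ is minuscule. Next, put
$$
\A(W)=\{A\in\End V\mid A(gW)\subset gW\ \text{for all}\ g\in G\}.
$$
If $A:R\to\End V$ is a $G$-map and $A(R)W\subset W$, then $A(R)\subset\A(W)$.

\begin{lemma}\label{alg}
Let $V=\bigotimes V_i$ be an irreducible $G$-module, where $V_i$ is a $\kk_i$-module, and let $0\ne W\ne V$. Write $V=V'\otimes V''$, where $V'$ is the product of those $V_i$ for which $W$ is $\kk_i$-invariant. Then $\A(W)=\End V'$ and $\dim V''\ge2$.
\end{lemma}

\begin{proof}
The algebra $\A(W)$ is $G$-stable. Its radical maps $V$ onto a proper submodule, so it is zero. The connected group $G$ fixes the central idempotents, so $\A(W)$ is simple. Thus $V=Z'\otimes Z''$ with $\A(W)=\End Z'$.

All derivations of $\End Z'$ are inner, so this is a tensor product of $\kk$-modules. A product of two non-trivial modules over a simple Lie algebra is reducible. Hence $Z'$ is a product of some of the $V_i$. Finally, $\End V_i\subset\A(W)$ exactly when $W$ is $\kk_i$-invariant.
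\end{proof}

For a skew form $\omega$ we write $(a\circ b)c=\omega(b,c)a+\omega(a,c)b$.

\begin{lemma}\label{tens}
Let $V=V'\otimes V''$ with $\dim V''\ge2$.

{\rm(a)} If $A:V\to\End V'$ is linear and $A(x)y=-A(y)x$, then $A=0$.

Suppose further that $\g_\ev=\g'\oplus\g''$ is semisimple, that $V'$ and $V''$ are faithful irreducible modules over $\g'$ and $\g''$, and that $[V,V]\ne0$. Let $A:\bigwedge^2V\to\End V'$ be equivariant, with
\begin{equation}\label{AA}
[[x,y],z]=A(y,z)x+A(x,z)y .
\end{equation}

{\rm(b)} If $\dim V''\ge3$, then $[V,V]\subset\g''$.

{\rm(c)} If $\dim V''=2$, then $\g=\la{osp}(V'|V'')$ and $\g'=\la{so}(V')$.
\end{lemma}

\begin{proof}
Take $x=x'\otimes a$ and $y=y'\otimes b$.

(a) If $a,b$ are independent, then $A(x)y'\otimes b+A(y)x'\otimes a=0$ gives $A(x)y'=0$.

(b) Write $[x,y]=c'+c''$ with $c'\in\g'$, $c''\in\g''$. Choose a linear form $f$ on $V''$ with $f(a)=f(b)=0$, and a vector $e$ with $f(e)=1$. Apply $1\otimes f$ to (\ref{AA}) with $z=z'\otimes e$. We get $c'z'+f(c''e)z'=0$. So $c'$ is a scalar, and $c'=0$.

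(c) By $\la{sl}_2$-invariance,
$$
[x,y]=(x',y')\,a\circ b+\omega(a,b)\mu(x',y'),\qquad A(x,y)=\omega(a,b)A'(x',y').
$$
Here $(\,,)$ and $A'$ are symmetric, and $\mu$ is skew with values in $\g'$. Take $\omega(a,b)=1$ and $z=z'\otimes a$. Then (\ref{AA}) shows that $\mu(x',y')z'-(x',y')z'$ is symmetric in $y',z'$.

A tensor that is skew in its first two arguments and symmetric in its last two is zero. So this condition has only one solution, namely $\mu(x',y')z'=(y',z')x'-(x',z')y'$. As $[V,V]\ne0$, the invariant form $(\,,)$ is non-zero, hence non-degenerate. We have obtained the bracket of $\la{osp}(V'|V'')$.
\end{proof}

\sect{3. Classical simple Lie superalgebras}

In this section $\g$ is classical simple. We realize $\la{psq}(n)$ by $\g_\ev=V=\la{sl}_n$, with odd bracket $xy+yx$ modulo scalars. For $\la{spe}(n)$ we have $V_+=S^2U$ and $V_-=\bigwedge^2U^*$, where $U=\C^n$.

\subs{3.1 Standard pairs.}

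\begin{definition}\label{std}
The pair $(\g,\h)$ is {\it standard} if, up to isomorphism, one of the following holds.
\begin{itemize}
\item[(S1)] $W=0$ or $W=V$.
\item[(S2)] $\g$ is of type I, $W=W_+\oplus W_-$, and (\ref{one}) holds, possibly after interchanging the signs.
\item[(S3)] $\g=\la{sl}(m|n)$ or $\la{psl}(n|n)$ with $m,n\ge2$, and $W=W_+\oplus W_-$. For a suitable numbering of $\kk_1,\kk_2$, the space $W_+$ is $\kk_1$-invariant, $W_-$ is $\kk_2$-invariant, and
$$
[W_+,V_-]\subset\kk_1+\p,\qquad[W_-,V_+]\subset\kk_2+\p .
$$
\item[(S4)] $\g=\la{osp}(m|2n)$, $\p$ is the stabilizer in $\g_\ev$ of a line $\ell\subset\C^{2n}$, and $W=\C^m\otimes\ell$ or $W=\C^m\otimes\ell^\perp$.
\item[(S5)] $\g=\la{osp}(1|2n)$ and $[W,V]\subset\p$.
\item[(S6)] $\g=\la{psq}(n)$ and $W=\{w\in\la{sl}_n\mid\n w=0\}$ or $W=\{w\in\la{sl}_n\mid w\n=0\}$. The products are matrix products.
\item[(S7)] $\g=\la{spe}(4)$, and some isomorphism of $\la{sl}_4$-modules $V\simeq U\otimes U$ takes $W$ to $U^{\n}\otimes U$.
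\end{itemize}
\end{definition}

\begin{proposition}\label{exist}
Every standard pair has a splitting map.
\end{proposition}

\begin{proof}
If $W=V$, take $\phi=0$. If $W=0$, identify $I$ with $\bigwedge V$ by antisymmetrization and project onto $V$. Case (S2) is Proposition \ref{suff}.

In each remaining case we give a homomorphism $\g\to\tilde\g$ and a subalgebra $\tilde\h$ such that $\g/\h\to\tilde\g/\tilde\h$ is well defined and bijective. The algebra $\tilde\g$ will be graded as in Proposition \ref{suff}, and $\tilde\h$ will contain one of $\tilde V_\pm$. A splitting map for $(\tilde\g,\tilde\h)$ then exists, and it restricts to one for $(\g,\h)$.

(S3) Embed $\g$ diagonally in $\g\oplus\g$, and take
$$
\tilde\h=(V_-+\kk_1+\p+W_+)\oplus(V_++\kk_2+\p+W_-).
$$

(S4) Take $\tilde\g=\la{gl}(m|2n)$. Let $\tilde\h$ be the stabilizer of $\C^m\oplus\ell$ in the first case and of $\ell$ in the second.

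(S5) Take $\tilde\g=\la{osp}(2|2n)$, in which $V$ lies diagonally in $\tilde V_+\oplus\tilde V_-$. Let $\tilde\h=\la{so}_2+\p+\tilde V_++W_-$, where $W_-$ is the copy of $W$ in $\tilde V_-$.

(S6), (S7) Take $\tilde\g=\la{pgl}(n|n)$. Let $\tilde\h$ be the stabilizer of the subspaces $F_i\oplus\C^{0|n}$, where $F_1\subset F_2\subset\cdots$ is the flag in $\C^{n|0}$ with stabilizer $\p$. An odd matrix lies in $\tilde\h$ exactly when its upper right block has image in $F_1=(\C^n)^{\n}$. The usual embedding of $\la{psq}(n)$ gives the first case of (S6). Transposition gives the second.

For (S7) we use Sergeev's projective representations of $\la{spe}(4)$:
$$
x+y\longmapsto\begin{pmatrix}0&x+\kappa y^\star\\ y&0\end{pmatrix},\qquad x\in S^2U,\quad y\in\textstyle\bigwedge^2U^* .
$$
Here $\kappa\neq0$, and $y^\star\in\bigwedge^2U$ is the dual skew matrix, for which $yy^\star=y^\star y$ is the scalar $\operatorname{Pf}(y)$. Up to a factor, every isomorphism $V\simeq U\otimes U$ is given by the upper right block for some $\kappa$.
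\end{proof}

In 3.2--3.5 we suppose that $(\g,\h)$ is admissible and $0\ne W\ne V$, and we prove that it is standard. Since $[V,V]=\g_\ev$ and the odd part generates $\g$, the case $\p=\g_\ev$ occurs here only for $W=V_\pm$ in type I.

\subs{3.2 Type I.} The modules $V_+$ and $V_-$ have no common weight unless $\g=\la{psl}(2|2)$ or $\la{spe}(4)$. For $\la{psl}(2|2)$ we have $V=\C^2\otimes\C^2\otimes\C^2$, and each basis of the last factor gives a decomposition $V_+\oplus V_-$. The weight spaces of $W$ are subspaces $Z_{++}\supset Z_{+-},Z_{-+}\supset Z_{--}$ of that factor. They include at most two distinct lines, so $W$ is graded for a suitable basis. Hence we may assume $W=W_+\oplus W_-$, leaving the other subalgebras of $\la{spe}(4)$ to 3.5.

\begin{proposition}\label{I}
If $\g$ is of type I and $W=W_+\oplus W_-$, then {\rm(S2)}, {\rm(S3)} or, for $\la{osp}(2|2n)$, {\rm(S4)} holds.
\end{proposition}

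\begin{proof}
We may assume $0\ne W_\pm\ne V_\pm$, since otherwise (S2) holds. If $\g=\la{osp}(2|2n)$ and $\p$ is the stabilizer of a line $\ell$, then $W_\pm\in\{\ell,\ell^\perp\}$. Equal choices give (S4). Unequal choices give (S2), by the remark after Proposition \ref{suff}. We exclude this case from now on.

Replace $\beta,\tau$ by their components of weight zero with respect to the grading derivation $d$. This preserves (\ref{R1})--(\ref{R3}), and now $\beta(V_\pm,V_\pm)=0$. Each $\kk_i$ occurs once in $V_+\otimes V_-$. So by (F1), $\beta(x,y)=\sum t_i[x,y]_i$ for $x\in V_+$, $y\in V_-$, where the index denotes the $\kk_i$-component. From (\ref{R3}),
\begin{equation}\label{quad}
(1-t_i)[W_+,V_-]_i\subset\p,\qquad(1+t_i)[W_-,V_+]_i\subset\p .
\end{equation}

By (\ref{R2}), $\tau(x',x,y)$ is skew in $x,x'\in V_+$. This map $\bigwedge^2V_+\otimes V_-\to V_+/W_+$ has a lift $\hat\tau$, by Lemma \ref{lift}. Indeed, $V_+$ is minuscule unless it is $S^2U$. In that case $H^1$ is a multiple of $\bigwedge^2U$ by (F2), and the irreducible module $\bigwedge^2S^2U$ does not occur in $\bigwedge^2U\otimes\bigwedge^2U$. The same holds with the signs interchanged. Write $V_+=V'\otimes V''$ as in Lemma \ref{alg}.

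{\it Case 1: $\beta(x,y)=t[x,y]$ for a single $t$.} Put
$$
A(x,y)x'=\hat\tau(x',x,y)+t[[x,y],x'] .
$$
By (\ref{R3}), $A(x,y)\in\A(W_+)=\End V'$. The right-hand side is skew in $x,x'$, so $A=0$ by Lemma \ref{tens}(a). Thus $\tau(x,x',y)=t[[x,y],x']$. For $w\in W_-$, relations (\ref{R1})--(\ref{R3}) now give
$$
0=\tau(w,x,x')=[[w,x],x']+\tau(x,x',w)=(1+t)[[w,x],x']\quad\text{in }V_+/W_+ .
$$
Together with (\ref{quad}), this proves (\ref{one}) if $t\ne-1$. Interchanging the signs replaces $t$ by $-t$. So (S2) holds for every $t$.

{\it Case 2: there are two ideals $\kk_1,\kk_2\not\subset\p$, and $t_1\ne t_2$.} Then $V_\pm$ consist of rectangular matrices, and $[[x,y],x']=xyx'-x'yx$. As before,
$$
A(x,y)x'=\hat\tau(x',x,y)+t_1xyx'-t_2x'yx
$$
defines an element $A(x,y)\in\A(W_+)$. Suppose $W_+$ is not $\kk_2$-invariant. Then $A(x,y)$ is a left multiplication, and $(A(x,y)-(t_1-t_2)xy)x'$ is skew in $x,x'$. By Lemma \ref{tens}(a), $A(x,y)=(t_1-t_2)xy$. So $W_+$ is $\kk_1$-invariant.

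Thus each of $W_+,W_-$ is invariant under one of the two ideals. If $W_\pm$ is $\kk_i$-invariant, then $[W_\pm,V_\mp]_i=\kk_i$, and (\ref{quad}) gives $t_i=\pm1$. Hence $W_+$ and $W_-$ are invariant under different ideals, and (\ref{quad}) becomes (S3).
\end{proof}

\subs{3.3 Type II.} Here $\g_\ev=\kk$ and $V=\bigotimes V_i$. Each $V_i$ is one of the following: the standard module of $\la{sp}_{2n}$; the standard module of $\la{so}_m$ with $m=3$ or $m\ge5$; the spin module of $\la{so}_7$; the module $\C^7$ of $G_2$. We count $\la{so}_4$ as two copies of $\la{sp}_2$. The algebra $\g$ has an even non-degenerate invariant form, which is skew on $V$.

\begin{proposition}\label{II}
If $\g$ is of type II, then {\rm(S4)} or {\rm(S5)} holds.
\end{proposition}

\begin{proof}
{\it Step 1.} Call $\kk_i$ {\it special} if $\kk_i=\la{sp}_{2n}$, $n\ge2$, and $M_i=\mathbb{CP}^{2n-1}$. The $i$-th component of $\beta$ corresponds to a $G$-map from $\bigwedge^2V$ to the vector fields on $M_i$. This map factors through contraction of the other tensor factors. So it factors through $\bigwedge^2V_i$ if $V_i$ is symplectic, and through $S^2V_i$ if $V_i$ is orthogonal. The non-trivial constituents of these modules are $\bigwedge_0^2\C^{2n}$, $S_0^2\C^m$, and modules of dimension $35$ and $27$, respectively. By (F1), the component vanishes unless $\kk_i$ is special.

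For non-special $\kk_i$, (\ref{R3}) therefore gives $[W,V]_i\subset\p$. By the invariant form, this means $\n_iW=0$. The space $V_i^{\n_i}$ is an irreducible module over $\p\cap\kk_i$. Hence $W=\bigotimes L_i$, where $L_i=V_i^{\n_i}$ for non-special $\kk_i$, and $L_i\in\{\ell,\ell^\perp,\C^{2n}\}$ for special $\kk_i$.

Let $\g''$ be the sum of the non-special ideals not contained in $\p$, and $\g'$ the sum of the others. If $\g''=0$, we have (S4). Otherwise write $V=V'\otimes V''$ and $W=W'\otimes W''$ accordingly, and put $\widehat W=V'\otimes W''$. Since $\beta$ takes values in $\g'$ modulo $\p$, we get $\tau(W,V,V)\subset\widehat W/W$.

{\it Step 2: $\tau$ has a lift.} We use Lemma \ref{lift} and the K\"unneth formula. If $L_i=V_i$, then $H^1(M_i,\mathcal E^{L_i})=0$. Otherwise $H^0(M_i,\mathcal E^{L_i})=0$. By (F2), $H^1(M_i,\mathcal E^{L_i})$ is a trivial module, and it vanishes unless a simple root is a weight of $L_i$.

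For $G_2$, a proper $L_i$ has dimension at most $2$ and has no such weight. For $\la{so}_m$ with odd $m\ge5$, the module $(\C^m)^{\otimes3}$ has no invariants. The only case left is $\g=\la{osp}(3|2n)$ with $W=v_1\otimes\C^{2n}$, where $v_1$ is isotropic. We show that this pair is not admissible.

Here $\widehat W=W$, so $\tau(W,V,V)=0$. For $w\in W$, (\ref{R1}) and (\ref{R2}) give
$$
\tau(x,x,z)=\tfrac12[[x,x],z],\qquad\tau(x,w,z)=-\tau(x,z,w)=[[x,w],z].
$$
Choose $u\in\n\cap\la{so}_3$ and a weight basis of $\C^3$ with $uv_{-1}=v_0$, $uv_0=v_1$, $(v_0,v_0)=1$ and $(v_{-1},v_1)=-1$. For a constant $\kappa$, the bracket satisfies
$$
[[p\otimes a,q\otimes b],r\otimes c]=(p,q)\,r\otimes(a\circ b)c+\kappa\,\omega(a,b)\big((q,r)p-(p,r)q\big)\otimes c .
$$
Take $\omega(a,b)=1$, and put $a_j=v_j\otimes a$, $b_j=v_j\otimes b$. By weights, $\tau(a_{-1},a_0,b_{-1})=0$. Applying $u$, we find
$$
\tau(a_{-1},a_0,b_0)=-\tau(a_0,a_0,b_{-1})-\tau(a_{-1},a_1,b_{-1})=-a_{-1}+2a_{-1}=a_{-1}.
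$$
Applying $u$ again, we find in $V/W$
$$
a_0=\tau(a_0,a_0,b_0)+\tau(a_{-1},a_1,b_0)+\tau(a_{-1},a_0,b_1)=a_0-2a_0-a_0 .
$$
This is impossible, since $a_0\notin W$.

{\it Step 3.} Let $\hat\tau$ be the lift, and put $A(y,z)x=\hat\tau(x,y,z)$. The space $W$ generates $\widehat W$ under $\g'$, so $A(y,z)\widehat W\subset\widehat W$. By Lemma \ref{alg}, $A(y,z)\in\End V'$, and (\ref{R2}) becomes (\ref{AA}).

If $\dim V''\ge3$, Lemma \ref{tens}(b) gives $\g'=0$. Then $\beta=0$, and $A$ is a scalar skew form. By (\ref{AA}), $[x,y]$ acts as $x\circ y$. So $\g_\ev=\la{sp}(V)$, and (S5) holds.

If $\dim V''=2$, Lemma \ref{tens}(c) gives $\g=\la{osp}(V'|V'')$ and $\g'=\la{so}(V')$. No ideal is special, for otherwise $\g'=\la{sl}_2\oplus\la{sp}_{2n}\ne\la{so}_{4n}$. Hence $\g'\subset\p$, and (S4) holds with $n=1$.
\end{proof}

\subs{3.4 The series $\la{psq}(n)$.} We add the scalar matrices to $\p$ and assume that $\p$ contains the upper triangular matrices. Let $\la t$ be the space of diagonal matrices.

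\begin{proposition}\label{Q}
If $\g=\la{psq}(n)$, then {\rm(S6)} holds.
\end{proposition}

\begin{proof}
By (F1) and (F5), $\beta(y,z)=c(yz-zy)$. So (\ref{R3}) gives
\begin{equation}\label{q1}
(1+c)vw+(1-c)wv\in\p\qquad(w\in W,\ v\in\la{sl}_n).
\end{equation}
The map $\tau_0(x,y,z)=\frac13([[x,y],z]-[[x,z],y])$ satisfies (\ref{R1}) and (\ref{R2}). Hence $\tau-\tau_0$ is alternating. By (F2), $H^1(M,\mathcal E^W)$ is a trivial module. So by Lemma \ref{lift} and (F5), $\tau-\tau_0$ is a multiple of the alternating sum of the six products of $x,y,z$, modulo $W+\la t$. With $v=yz-zy$, this means that for some $s\in\C$
$$
\tau(x,y,z)\equiv s(vx+xv)+(1-s)(yxz-zxy)\pmod{W+\la t}.
$$
For $w\in W$, the second relation in (\ref{R3}) now reads
\begin{equation}\label{q2}
(s+c)vw+(s-c)wv+(1-s)(ywz-zwy)\in W+\la t .
\end{equation}

The space $W$ is a sum of weight spaces and contains $E_{1n}$. It cannot contain both $E_{21}$ and $E_{n2}$, since their bracket $E_{n1}$ is not in $\p$.

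Put $w=E_{1n}$ in (\ref{q2}). The choices $(y,z)=(E_{21},E_{n1})$ and $(E_{n1},E_{n2})$ show that $(1-s)E_{21}$ and $(1-s)E_{n2}$ lie in $W$. So $s=1$, and
\begin{equation}\label{q3}
(1+c)vw+(1-c)wv\in W+\la t\qquad(w\in W,\ v\in\la{sl}_n).
\end{equation}
Suppose $c\ne\pm1$. Starting from $E_{1n}$, the choices $v=E_{21}$ and then $v=E_{n1}$ give $E_{2n},E_{21}\in W$. The choices $v=E_{n2}$ and then $v=E_{n1}$ give $E_{12},E_{n2}\in W$. This is a contradiction, so $c=\pm1$. By transposition we may assume $c=1$.

Let $F=\n\C^n$ be the largest proper member of the flag of $\p$. By (\ref{q1}), $\la{sl}_n\,wF\subset F$, and therefore $wF=0$ for all $w\in W$. By (\ref{q3}), $E_{an}\in W$ for all $a<n$. These matrices generate $\{w\in\la{sl}_n\mid wF=0\}$ as a $\p$-module. Hence $W$ equals this space.
\end{proof}

\subs{3.5 The algebra $\la{spe}(4)$.} Let $(e_a)$ be a basis of $U$ in which $\p$ contains the upper triangular matrices, and let $(e^a)$ be the dual basis. For $a,b\ne c$, the bracket $[e_ae_b,e^b\wedge e^c]$ is a non-zero multiple of $E_{ac}$.

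\begin{proposition}\label{P}
If $\g=\la{spe}(4)$ and $W\ne(W\cap V_+)\oplus(W\cap V_-)$, then {\rm(S7)} holds.
\end{proposition}

\begin{proof}
The space $W$ contains a weight vector $w_0=e_ie_j+\kappa e^k\wedge e^l$ but neither of its summands. Here $\{i,j,k,l\}=\{1,2,3,4\}$, $i<j$ and $\kappa\ne0$.

By (F1), $\beta$ is induced by a $G$-map $\hat\beta:\bigwedge^2V\to\la{sl}_4$. This map vanishes on $\bigwedge^2V_+$ and equals $t[x,y]$ for $x\in V_+$, $y\in V_-$. Let $W^-$ be the projection of $W$ to $V_-$. By (\ref{R3}),
\begin{equation}\label{p1}
(1-t)[W\cap V_+,V_-]\subset\p,\qquad(1+t)[W^-,V_+]\subset\p .
\end{equation}

{\it Case 1: $e_3^2\in W$.} Put $F=\langle e_1,e_2,e_3\rangle$. Then $S^2F\subset W$, so $j=4$. If $t=1$, then (\ref{p1}) gives $E_{4k}\in\p$. Hence $E_{43}\in\p$ and $e_ie_4\in W$, which is false. So $t\neq 1$, and (\ref{p1}) gives $E_{31}\in\p$. Thus $\p$ is the stabilizer of $F$.

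Choose $V\simeq U\otimes U$ so that $w_0=e_i\otimes e_4$. Then $w_0$ generates the $\p$-module $F\otimes U$. Any larger submodule contains $e_4\otimes e_i$, and hence both summands of $w_0$. So $W=F\otimes U$, which is (S7).

{\it Case 2: $e_3^2\notin W$.} By (F2), $H^1(M,\mathcal E^W)=0$, so $\tau$ has a lift $\hat\tau$. By (\ref{R3}), the formula $A(y,z)x=\hat\tau(x,y,z)+[\hat\beta(y,z),x]$ defines elements of $\A=\A(W)$. By (\ref{R2}),
\begin{equation}\label{p2}
A(y,z)x+A(x,z)y=[[x,y],z]+[\hat\beta(y,z),x]+[\hat\beta(x,z),y].
\end{equation}
Let $\mathcal N$ be the radical of $\A$. Since $W$ is not graded, $\A^G=\C$. By complete reducibility $(\A/\mathcal N)^G=\C$, so $\A/\mathcal N$ is simple.

Suppose first that $\A=\C\oplus\mathcal N$. Either $\mathcal N=0$, or $\mathcal N$ maps $V$ onto one of $V_\pm$ and annihilates that summand. There is no invariant skew form on $V$, so $A(y,z)\in\mathcal N$. Take $x\in V_\mp$ and $y,z\in V_\pm$ in (\ref{p2}). We find that the $V_\pm$-component of $A(y,z)x$ is $(1\pm t)[[x,y],z]$.

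If $t\ne-1$, then $\mathcal NV=V_+$. Taking $y=e_ie_k$ and $z=e_je_l$, we see that $A(y,z)w_0\in W$ is a non-zero multiple of $e_ie_j$. If $t=-1$, then $\mathcal NV=V_-$. Taking $y=e^i\wedge e^k$ and $z=e^j\wedge e^l$, we get $e^k\wedge e^l\in W$. Both conclusions are false.

So $\A/\mathcal N\ne\C$. If $\mathcal N\neq 0$, then $\A/\mathcal N$ acts on both $\mathcal NV$ and $V/\mathcal NV$. By the proof of Lemma \ref{alg}, it is the full endomorphism algebra of each. This is impossible, because their dimensions are $10$ and $6$ in some order. Hence $\A$ is simple. As in Lemma \ref{alg}, $V$ is a tensor product of two $\la{sl}_4$-modules of dimension greater than $1$, and $\A$ is the endomorphism algebra of one factor. The only such decomposition is $U\otimes U$. So $W=F\otimes U$, where $F$ is a proper non-zero $\p$-stable subspace.

If $t\ne1$, then (\ref{p1}) gives $[f^2,V_-]=f\otimes f^\perp\subset\p$ for all $f\in F$. If $t=1$, then $e^2\wedge e^3\in W^-$ gives $E_{42}\in\p$, so $\p$ is the stabilizer of $\C e_1$. In both cases $F=U^{\n}$.
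\end{proof}

A splitting map gives an admissible pair by $\beta(y,z)=\phi(yz)$ and $\tau(x,y,z)=\phi(xyz)$. Propositions \ref{exist}--\ref{P} therefore prove the following.

\begin{theorem}\label{simple}
Let $\g$ be classical simple and $\h$ a subalgebra whose even part is parabolic in $\g_\ev$. Then the following are equivalent: $(\g,\h)$ is admissible; $(\g,\h)$ is standard; $(\g,\h)$ has a splitting map.
\end{theorem}

\sect{4. Split compact homogeneous supermanifolds}

\subs{4.1 Simple components.} Let $\g$ now be arbitrary, with $G$ connected reductive and $H$ parabolic. Put $\bar V=[\kk,V]$, and let $\la c$ be the annihilator of $\bar V$ in the centre of $\g_\ev$. Define
$$
\bar\g=(\g_\ev/\la c)\oplus\bar V,\qquad\bar\h=(\p/\la c)\oplus(W\cap\bar V).
$$
The algebra $\bar\g$ has trivial centre. Let $(M,\bar\O)$ be the corresponding coset supermanifold.

\begin{lemma}\label{prod}
We have $(M,\O_M)\simeq\C^{0|q}\times(M,\bar\O)$ for some $q$. Hence one of $(M,\O_M)$, $(M,\bar\O)$ is split modulo $\J^k$ if and only if the other is.
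\end{lemma}

\begin{proof}
The central torus with Lie algebra $\la c$ acts trivially on the orbit of $o$ under the subsupergroup with Lie superalgebra $\g_\ev\oplus\bar V$. So this orbit is $(M,\bar\O)$.

Let $Z$ be a complement to $\bar V+W$ in $V$. Choose a purely odd subsupermanifold $\C^{0|q}\subset(G,\O_G)$ at $e$ with tangent space $Z$. The action gives a morphism $\C^{0|q}\times(M,\bar\O)\to(M,\O_M)$ that is the identity on $M$. The algebra $\kk$ acts trivially on $V/\bar V$, and the centre of $G$ preserves $W$. Hence $\bar V+gW=\bar V+W$ for all $g\in G$, and the differential is bijective at every point.

Finally, a grading field $E$ on the product gives the grading field $f\mapsto(Ef)|_{(M,\bar\O)}$ on the factor. The converse is clear.
\end{proof}

The next lemma is a form of Serganova's structure theorem \cite[Theorem 6.9]{Ser}. We include a proof.

\begin{lemma}\label{struct}
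Let $\s^1,\dots,\s^r$ be the simple ideals of $\bar\g$ with non-zero odd parts $V^1,\dots,V^r$. They are classical, and $\bar V=V^0\oplus V^1\oplus\dots\oplus V^r$, where $V^0$ is a $G$-submodule with $[V^0,\bar V]=0$.
\end{lemma}

\begin{proof}
Let $\m$ be a minimal ideal. If $\m$ is abelian, then $\m_\ev$ acts both semisimply and nilpotently on $\bar\g$. So $\m_\ev=0$ and $[\m,\bar V]=0$.

Otherwise $\m=\s\otimes\bigwedge(p)$ by (F4). The even part of $\s\otimes\bigwedge^{>0}(p)$ is a nilpotent ideal of the reductive algebra $\m_\ev$, so it vanishes for the same reason. Hence either $p=0$ and $\s$ is classical or a Lie algebra, or $p=1$ and $\s$ is a Lie algebra. By (F3) and (F4), the odd outer derivations of $\m$ form a space of dimension at most $1$. Since $\bar V=[\kk,\bar V]$, the space $\bar V$ acts on $\m$ by inner derivations. This excludes $p=1$, because $\m_\od$ would then be an ideal of $\bar\g$.

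It follows that $\bar V=V^0\oplus\dots\oplus V^r$, where $V^0$ is the centralizer of all the $\s^j$ in $\bar V$. Let $Z$ be a $G$-stable complement in $V^0$ to $\{v\mid[v,\bar V]=0\}$. Then $[Z,Z]+Z$ is an ideal. A minimal ideal inside it cannot be abelian or one of the $\s^j$. Nor can it be a simple Lie algebra, which would commute with $Z$ and hence with itself. So $Z=0$.
\end{proof}

\begin{definition}
Let $W^j$ be the projection of $W\cap\bar V$ to $V^j$. Put $\p^j=\bar\h_\ev\cap\s^j$ and $\h^j=\p^j\oplus W^j$. The pairs $(\s^j,\h^j)$, $1\le j\le r$, are the {\it simple components} of $(\g,\h)$. A component is {\it twisted} if $\s^j\simeq\la{psl}(2|2)$ and $\g_\ev$ induces on it the whole algebra $\la{sl}_2$ of outer derivations.
\end{definition}

\subs{4.2 The main result.}

\begin{theorem}\label{main}
Let $(G,\O_G)$ be a complex Lie supergroup with $G$ connected and reductive. Let $(H,\O_H)$ be any closed Lie subsupergroup with $H$ parabolic in $G$. The following are equivalent.
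\begin{itemize}
\item[\rm(a)] The supermanifold $(G/H,\O_{G/H})$ is split.
\item[\rm(b)] It is split modulo $\J^4$.
\item[\rm(c)] Every simple component of $(\g,\h)$ is one of the standard pairs {\rm(S1)--(S7)}, and every twisted component is of type {\rm(S1)}.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{prod} we may assume $\g=\bar\g$. Write $\g_\ev=\rr\oplus\bigoplus_{j\geq1}\s^j_\ev$, where $\rr$ is an ideal of $\g_\ev$. By (F3), $\rr$ acts on a non-twisted $\s^j$ through multiples of one semisimple derivation. This derivation comes from the centre of $\rr$, so it preserves $\h^j$. Let $\pi_j:\g\to\s^j$ be the projection.

If $\s^j\not\simeq\la{psq}(n)$, then zero is not a weight of the $\s^j_\ev$-module $V^j$. So in this case $W^j\subset W$. The same inclusion holds for a standard component with $\s^j\simeq\la{psq}(n)$, since then $W^j=[\p^j,W^j]\subset[\p^j,W]$.

The implication (a) $\Rightarrow$ (b) is trivial.

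(b) $\Rightarrow$ (c). Take $\beta,\tau$ from Proposition \ref{nec}. Restrict them to $V^j$ and compose with $\pi_j$. The resulting maps $\beta^j,\tau^j$ satisfy (\ref{R1}) and (\ref{R2}). We check (\ref{R3}).

First, the $\rr$-component of $\beta$ vanishes on $V^j\times V^j$. Indeed, by (F1) it corresponds to a $G$-map from $\bigwedge^2V^j$ to a module on which $\s^j_\ev$ acts trivially and which has no $[\rr,\rr]$-invariants. For a non-twisted component, $[\rr,\rr]$ acts trivially on $V^j$, so the map is zero. For a twisted one, $V^j=\C^2\otimes\C^2\otimes\C^2$, and under $\la{sl}_2^{\,3}$
\begin{equation}\label{tw}
\textstyle\bigwedge^2V^j=(3,3,1)+(3,1,3)+(1,3,3)+(1,1,1).
\end{equation}
So the map is zero in this case too. This proves (\ref{R3}) whenever $W^j\subset W$.

Now let $\s^j\simeq\la{psq}(n)$, and put $V^c=\bigoplus_{i\ne j}V^i$. The ideal $\kk^c$ complementary to $\s^j_\ev$ in $\kk$ acts trivially on $\s^j$. Hence it acts trivially on the sections of the bundle with fibre $\s^j/\h^j$. On the other hand, $V^c=[\kk^c,V^c]$. By Frobenius reciprocity, $\pi_j\beta(V^c,V^j)=0$ and $\pi_j\tau(V^c,V^j,V^j)=0$. So (\ref{R3}) for $w\in W$ implies (\ref{R3}) for $\pi_jw$.

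Thus every component is admissible, and it is standard by Theorem \ref{simple}.

Suppose a component is twisted and $0\ne W^j\ne V^j$. By (\ref{tw}) and (F1), $\beta^j=0$. The module $V^j$ is minuscule, so $\tau^j$ has a lift $A(y,z)x$. By Lemma \ref{alg}, $A(y,z)\in\End V'$, where $V'$ is the product of two of the three factors. Lemma \ref{tens}(c) now says that $\la{sl}_2\ltimes\s^j\simeq\la{osp}(4|2)$. This is false, since the former algebra is not simple.

(c) $\Rightarrow$ (a). Put $\s^0=V^0$ and $\h^0=W\cap V^0$. Since $W^j\subset W$ for $j\ge1$, we have
$$
\h=(\p\cap\rr)\oplus\bigoplus_{j\ge0}\h^j .
$$
Let $I^j=\U(\s^j)/\U(\s^j)\s^j_\ev$. Choose splitting maps $\phi^j:I^j\to\s^j/\h^j$ by Proposition \ref{exist}. For $j=0$ take the projection $\bigwedge V^0\to V^0/\h^0$.

We may assume that each $\phi^j$ commutes with $\p\cap\rr$. For $j=0$ and for the maps of type (S1) this holds by construction. In the other cases we take the component of weight zero for the derivation induced by $\rr$.

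Make $I^j$ a $\g$-module on which $\rr$ acts by derivations and $\s^i$ acts trivially for $i\ne j$. There is a homomorphism $\rho_j:I\to I^j$ with $\rho_j(1)=1$. The space $\s^j/\h^j$ is an $\h$-submodule of $\g/\h$, annihilated by $\h^i$ for $i\ne j$. Hence $\sum_j\phi^j\circ\rho_j$ is a splitting map. Since $H$ is connected, Proposition \ref{crit} and Lemma \ref{av} finish the proof.
\end{proof}

We spell out some cases, including the flag supermanifolds of \cite{Man} for $\GL(m|n)$, $\operatorname{OSp}(m|2n)$ and $\operatorname{Q}(n)$.

\begin{corollary}
{\rm1)} A supermanifold of flags in $\C^{m|n}$ is split if and only if, possibly after reversing the parity, the dimensions of the successive quotients form a sequence of the following shape. First come purely even terms. They are followed either by at most one arbitrary term, or by the two terms $0|1,\ 1|0$. The remaining terms are purely odd.

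{\rm2)} For $m\ne2$, the split supermanifolds of isotropic flags in $\C^{m|2n}$ of positive dimension are $\mathbb{CP}^{2n-1|m}$ and, if $m=1$, the Grassmannian of isotropic subspaces of dimension $0|n$.

{\rm3)} For $\operatorname{Q}(n)$ with $n\ge3$, no flag supermanifold of positive dimension is split.

{\rm4)} Let $\g$ be $F(4)$, $G(3)$ or $D(2,1;\alpha)\not\simeq\la{osp}(4|2)$, and let $H$ be parabolic. Then $(G/H,\O_{G/H})$ is split only if $\h_\od=0$ or $\h=\g$.
\end{corollary}

\begin{proof}
1) The case $m=n=1$ is trivial. Choose a basis $e_i,f_j$ of even and odd vectors adapted to the flag. Let $a_i,b_j$ be the numbers of the quotients in which these vectors appear. The matrix $E_{ij}\in V_+$, which sends $f_j$ to $e_i$, lies in $W$ if and only if $a_i\le b_j$. Its transpose $E'_{ji}\in V_-$ lies in $W$ if and only if $b_j\le a_i$. We apply Proposition \ref{I}.

The condition $W_+=V_+$ gives the first shape. Suppose (\ref{one}) holds and $a_i>b_j$ for some $i,j$. Then $E'_{ji}\in W$, and
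$$
[[E'_{ji},E_{kj}],E_{il}]=E_{kl}-\delta_{ki}\delta_{lj}E_{ij}.
$$
So every $E_{kl}\ne E_{ij}$ lies in $W$. By the same formula, no other $E'_{lk}$ lies in $W$. This means $a_k<b_j<a_i<b_l$ for $k\ne i$, $l\ne j$, which is the second shape. Conversely, for this shape $[W_-,V_+]\subset\p$ and $\dim V_+/W_+=1$, so (\ref{one}) holds.

In case (S3) with both $W_\pm\ne V_\pm$, some $b_j$ would be smaller than all $a_i$ and some $a_i$ smaller than all $b_j$, or the same with ``larger''. This is impossible.

2) For a flag stabilizer, $\dim W\ge\frac12\dim V$. In (S4) this forces $W=\C^m\otimes\ell^\perp$. In (S5) it forces $W=V^\n$ to be Lagrangian.

3) Here $W^1$ contains all traceless diagonal matrices, which excludes (S6).

4) Only (S1) applies to these algebras.
\end{proof}

For example, the supermanifold of flags $1|0\subset1|1\subset2|1$ in $\C^{2|2}$ is split, although it fibres over the non-split Grassmannian of $1|1$-dimensional subspaces. The supermanifold of flags $2|0\subset2|1$ in $\C^{4|1}$ is not split.

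\sect{5. Non-compact homogeneous supermanifolds}

For reductive $G$ and arbitrary $H$, Lemma \ref{av} and Proposition \ref{crit} still reduce the splitting problem to a finite linear system. One may ask whether the equivalence of (a) and (b) in Theorem \ref{main} also survives, perhaps with a higher power of $\J$. It does not.

\begin{theorem}
For every even $k\ge4$ there is a supermanifold that is split modulo $\J^k$, is not split, and is homogeneous under a Lie supergroup with connected reductive reduction.
\end{theorem}

\begin{proof}
Let $N=\mathbb{CP}^{1|k}$, with homogeneous coordinates $z_0,z_1,\theta_1,\dots,\theta_k$. Let $\Theta$ be the purely odd supergroup of transformations $\theta_i\mapsto\theta_i+\xi_iz_0+\eta_iz_1$. Then $\SL_2\ltimes\Theta$ acts transitively on $N$, and it acts on $\mathcal L=\O_N(k-2)$.

The space $H^1(N,\mathcal L)$ is one-dimensional, spanned by the cocycle $c=\theta_1\cdots\theta_k/z_0z_1$ for the standard covering $U_0,U_1$. Let $0\to\mathcal L\to\mathcal F\to\O_N\to0$ be the extension given by $c$. It is $\SL_2$-equivariant, because it is the push-out of $0\to\O_N(-2)\to\O_N(-1)^2\to\O_N\to0$ along $\theta_1\cdots\theta_k$.

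Let $a,\pr:\Theta\times N\to N$ be the action and the projection. The bundle $\mathcal R=\pr_*a^*\mathcal F$ is $\SL_2\ltimes\Theta$-equivariant. Here $\Theta$ acts on $\Theta\times N$ by $v(u,x)=(u-v,vx)$, which preserves $a$. Since $\Theta$ acts trivially on the line $H^1(N,\mathcal L)$, we have $\mathcal R\simeq S\otimes\mathcal F$, where $S$ is the algebra of functions on $\Theta$. Let $r|r$ be the rank of $\mathcal R$, and let $(M,\O_M)$ be its frame bundle. It is homogeneous under $(\SL_2\ltimes\Theta)\times\GL(r|r)$.

The frame bundle $(M,\O')$ of $S\otimes(\mathcal L\oplus\O_N)$ is split. Its grading field $E'$ counts the $\theta_i$ and the odd matrix entries. We obtain $\O_M$ from $\O'$ by regluing over $U_0\cap U_1$ with the automorphism $1+Y$. Here $Y$ is the vertical vector field of degree $k$ given by $\operatorname{id}_S\otimes c$. So $(M,\O_M)$ is split modulo $\J^k$.

Suppose it is split. By Lemma \ref{av} it has a grading field invariant under $\GL_r\times\GL_r$. Over $U_i$ this field is $E'+\chi_i$, where $\chi_i$ has degree at least $2$. In degree $k$ the gluing condition says that $kY$ is the difference of the components of degree $k$ of $\chi_0$ and $\chi_1$.

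Apply these fields to functions of degree $0$, and set the odd matrix entries equal to zero. Let $0\to\operatorname{ad}\to\operatorname{At}\to\O(2)\to0$ be the Atiyah sequence of the principal bundle $M\to\mathbb{CP}^1$. We find that the class of $\operatorname{id}_S/z_0z_1$ in $H^1(\operatorname{ad}(-k))$ maps to zero in $H^1(\operatorname{At}(-k))$. But this class generates $H^1$ of a direct summand $\O(-2)$ of $\operatorname{ad}(-k)$. The map is injective, since $H^0(\O(2-k))=0$. This is a contradiction.
\end{proof}

We end with a comparison with earlier work on flag supermanifolds. Split flag supermanifolds and their vector fields were studied by Onishchik and Serov \cite{OS1}, and we claim no priority for individual split examples. The same authors used grading derivations to prove that almost all super-Grassmannians are non-split, including the isotropic ones of maximal type \cite{OS2,OS3}. See also \cite{Oni}, and \cite{V3} for longer flags under additional assumptions. It is noted in \cite{V1} that flag supermanifolds are mostly non-split, by results on projective embeddings.

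These results concern particular series and particular stabilizers. Theorem \ref{main} applies to every supergroup with connected reductive reduction and to every odd part of the stabilizer. It does not cover supergroups with non-reductive reduction, such as those of Cartan type, and it does not decide which of the non-split supermanifolds are projected.

\end{document}
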